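\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\def\cro{{\mbox {\sc cr}}}
\def\ncr{\widetilde{\cro}}
\newtheorem{observation}{Observation}

\begin{document}

\title{Crossing Sequences with Prescribed Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\cro_i(G)$ be the least number of crossings with which a graph $G$ can be
drawn on the sphere with $i$ handles. It is known that the second handle can
save far more crossings than the first one. DeVos, Mohar and \v{S}\'amal asked
in 2009 for graphs in which the first $s$ handles together save only an
$\varepsilon$ fraction of what the next handle saves.
We construct such graphs for every $s$ and $\varepsilon>0$.
More generally, for any integers $a_0>a_1>\dots>a_t$, we find a graph $G$ and
integers $\lambda>0$ and $\mu$ such that $\cro_i(G)=\lambda a_i+\mu$ for
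$0\le i\le t$. The same holds for crosscaps.
\end{abstract}

\section{Introduction}

For a graph $G$ and an integer $i\ge 0$, let $\cro_i(G)$ be the least number of
crossings with which $G$ can be drawn on the sphere with $i$ handles. Define
$\ncr_i(G)$ in the same way for the sphere with $i$ crosscaps. The sequences
$(\cro_0(G),\cro_1(G),\ldots)$ and $(\ncr_0(G),\ncr_1(G),\ldots)$ are the
orientable and the nonorientable {\em crossing sequence} of $G$. A handle or a
crosscap can always eliminate a crossing, so both sequences strictly decrease
until they reach zero.

One might expect the best place for a handle to be used first, so that the
differences $\cro_{i-1}(G)-\cro_i(G)$ never increase. Sequences with this
property are called {\em convex}. \v{S}ir\'a\v{n} \cite{S83} proved in 1983
that every convex sequence of integers that strictly decreases to zero is the
crossing sequence of a graph.

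However, Archdeacon, Bonnington and \v{S}ir\'a\v{n} \cite{ABS01} found crossing
sequences that are not convex. They showed that $(a,b,0)$ is a nonorientable
crossing sequence whenever $a>b>0$, and conjectured that every sequence of
integers that strictly decreases to zero is a crossing sequence of both kinds.
DeVos, Mohar and \v{S}\'amal \cite{DMS11} realized all sequences $(a,b,0)$ in
the orientable case. In particular, the first handle may save a single crossing
while the second one saves arbitrarily many. This answered a question of
Salazar.

Longer sequences are less understood. McConvey \cite{M12} constructed
non-convex crossing sequences of arbitrary length. The following problem asks
whether the large saving can be postponed to any given handle.

\medskip

\noindent {\bf Problem.} \cite[Problem 1.4]{DMS11}
{\em Given a positive integer $s$ and $\varepsilon>0$, find a graph $G$ with}
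\begin{equation}\label{eqproblem}
\cro_0(G)-\cro_s(G)\le \varepsilon\,\bigl(\cro_s(G)-\cro_{s+1}(G)\bigr).
\end{equation}

The case $s=1$ is solved in \cite{DMS11}. We know of no earlier solution for
any $s\ge 2$. In this note, we solve the problem for all $s$. In fact, the
ratios of any finite number of initial differences can be prescribed exactly.

\begin{theorem}\label{main}
For any integers $a_0>a_1>\dots>a_t$, there are a simple graph $G$ and integers
$\lambda>0$ and $\mu$ such that
$$\cro_i(G)=\lambda a_i+\mu \qquad \mbox{for } 0\le i\le t.$$
The same statement holds with $\ncr_i$ in place of $\cro_i$.
\end{theorem}

Apply this with $t=s+1$ to a sequence with differences
$1,\ldots,1,\lceil s/\varepsilon\rceil$.

\begin{corollary}
For every positive integer $s$ and every $\varepsilon>0$, there is a simple
graph that satisfies {\rm (\ref{eqproblem})}, and there is one that satisfies
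its nonorientable analogue.
\end{corollary}

One gadget uses the two-sided choice in the redrawing step with which Richter and
Thomassen \cite{RT93}, and later Bar\'at and T\'oth \cite{BT22}, bounded the
crossing number of crossing-critical graphs. We explain the connection at the
beginning of Section~\ref{secproof}.

\medskip

We use the following conventions. The parameters of the construction are
collected after the proof.

In a {\em drawing}, edges are simple arcs that pass through no vertex. They have
finitely many common interior points, and each of these is a proper crossing of
exactly two edges. An {\em embedding} is a drawing without crossings; its faces
need not be discs.

The two statements of Theorem~\ref{main} are proved together. From now on,
either $\Sigma_h$ is the sphere with $h$ handles for every $h$, or it is the
sphere with $h$ crosscaps for every $h$. In both cases, we write $\cro_h$ for
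the crossing number on $\Sigma_h$.

In a {\em weighted graph}, each edge $e$ has a positive real weight $w(e)$, and
a crossing of $e$ and $f$ is counted with weight $w(e)w(f)$. Then $\cro_h$ is
the minimum total weight of the crossings.

\section{Weights and Sealed Cycles}

In this section we review two standard tools, with proofs in the form in which
we need them. The first one removes the weights, see
\cite[Section 2]{DMS11}.

\begin{lemma}\label{lemweight}
For every graph $G$ with positive integer weights, there is a simple unweighted
graph $G'$ such that $\cro_h(G')=\cro_h(G)$ for all $h$.
\end{lemma}

\noindent {\bf Proof of Lemma~\ref{lemweight}.}
Replace each edge $e$ by $w(e)$ internally disjoint paths of length two. Drawing
these paths close to $e$ shows that $\cro_h(G')\le\cro_h(G)$. Conversely, take a
drawing of $G'$. For each edge of $G$, choose one of its paths uniformly and
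independently, and shortcut its self-crossings. A crossing of two paths that
replace different edges $e$ and $f$ survives with probability at most
$1/(w(e)w(f))$, and no other crossing survives. So the expected weight of the
resulting drawing of $G$ is at most the number of crossings we started with.
$\Box$

\medskip

The second tool relies on a basic property of surfaces. For background, see
\cite{MT01}.

\begin{observation}\label{obstop}
Among any $h+1$ pairwise disjoint simple closed curves on $\Sigma_h$, there is a
nonempty subfamily whose complement can be colored with two colors so that the
color changes exactly across the curves of the subfamily. In particular, the
$h+1$ curves together separate $\Sigma_h$.
\end{observation}

Indeed, this says that the classes of the curves in
$H_1(\Sigma_h;\mathbb{Z}_2)$ are linearly dependent. For crosscaps, this space
has dimension $h$. For handles, it has dimension $2h$, and the nondegenerate
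intersection form vanishes on the span of the curves, so the span has dimension
at most $h$.

Let $H$ be a graph embedded in $\Sigma_h$. We call a cycle $C\neq H$ of $H$
{\em sealed} if $\Sigma_h\setminus C$ has two components, and one of them
contains no point of $H$. This component is a face of $H$ with boundary $C$. We
call it the {\em inside} of $C$.

\begin{lemma}\label{lemsealed}
Let $H$ be a connected graph embedded in $\Sigma_h$. Let $C_1,\ldots,C_m$ be
vertex-disjoint cycles of $H$, and let $X$ be the set of their vertices. Suppose
that $H-X$ is nonempty and connected, and that every edge with both endvertices
in $X$ belongs to one of the cycles. Then all but at most $2h$ of the cycles are
sealed.
\end{lemma}

\noindent {\bf Proof of Lemma~\ref{lemsealed}.}
Consider the components of $\Sigma_h\setminus(C_1\cup\dots\cup C_m)$. By the
assumptions, one of them, say $U_0$, contains every point of $H$ that is not on
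the cycles. Since $H$ is connected, some edge leaves each $C_j$. Therefore, each
$C_j$ borders $U_0$, and at most one other component.

For each component $U\neq U_0$, mark one of the cycles that border it. The
unmarked cycles together do not separate $\Sigma_h$, since we can reach $U_0$
from any other component across a marked cycle. By Observation~\ref{obstop},
at most $h$ cycles are unmarked.

If the marked cycle of $U$ is not sealed, then $U$ borders another cycle, which
is unmarked. Different components give different unmarked cycles. So at most $h$
marked cycles are not sealed. $\Box$

\section{Proof of Theorem~\ref{main}}\label{secproof}

In the argument of Bar\'at and T\'oth \cite{BT22}, which refines that of Richter
and Thomassen \cite{RT93}, a deleted edge is put back alongside a path that
joins its endvertices. It may run on either side of the path, and it pays for
the edges that hang from the path on that side. The two prices are compared, and
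the lower one gives the bound.

One gadget of our construction offers the same choice. A path, the {\em rail}, is forced to run
alongside another path, the {\em axis}, whose hanging edges cost the same on the
two sides. The right side carries a small additional charge. The left side
carries $k$ additional charges, each at least as large, and each of them can be
cancelled by its own handle. So the lower of the two prices drops only when all
$k$ handles are present. We take many copies, which share the handles. Anything
else that a handle can do affects only a few copies. Encoding a binary choice by
the position of a path in a weighted grid is also familiar from hardness proofs,
such as that of Cabello and Mohar \cite{CM13}.

The difficulty is that the copies stand in each other's way. Edges of every copy
have to reach the same handle, so the copies must have thin places, where they
can be crossed cheaply. But the rails must not be able to change sides cheaply
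at these places. We achieve both by letting the weight of the rail grow as the
weight of the hanging edges decreases.

The rails have many crossings on all of the surfaces $\Sigma_0,\ldots,\Sigma_t$.
For this reason, our method gives a large $\mu$, and it does not decide the
conjecture of \cite{ABS01}, which requires $\lambda=1$ and $\mu=0$.

\bigskip

\noindent {\bf Proof of Theorem~\ref{main}.}
By extending the sequence, we can assume that $t\ge 2$. For $1\le k\le t$, let
$d_k=a_{k-1}-a_k$. Put
$$d=\max_k d_k,\qquad z_k=\frac{d_k}{2d},\qquad \delta=\frac{1}{4d},\qquad
q=600\,t^3d.$$
Let $Q$ be the box of all vectors $p=(p_1,\ldots,p_t)$ with
$|p_k-z_k|\le\delta$ for every $k$. Note that $\delta\le p_k\le 1$ on $Q$.
For each $p\in Q$, we define a weighted graph $G(p)$. It consists of a plane
graph $H$, the {\em frame}, and some further vertices and edges. The further
edges are the {\em wires}. Only the weights depend on $p$.

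\medskip

We start with the frame. Each of its edges has a {\em thickness}, and its weight
is $\Lambda$ times its thickness, where $\Lambda$ is a large integer to be
chosen later.

Take a grid with three columns and with rows $0,1,\ldots,5t+1$, numbered from
top to bottom. The middle column is the {\em axis}. Each row consists of a left
and a right edge, both hanging from the axis. For $0\le r\le 5t$, {\em band $r$}
is the part between rows $r$ and $r+1$. Subdivide the edge of the axis in band
$r$ by a vertex $x_r$. We call the resulting graph a {\em ladder}. Each band
contains two facial cycles of length five, its {\em left cell} and its
{\em right cell}. Band $r$ is a {\em neck} if $r$ is divisible by $5$.

In a ladder of {\em type $k$}, where $1\le k\le t$, the thicknesses are as
follows.
\begin{itemize}
\item The vertical edges in the necks are {\em thin}, of thickness $p_k$.
\item The edges of the rows that bound a neck, that is, rows
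$r\equiv 0,1 \pmod 5$, are {\em medium}, of thickness $q^2$.
\item All other edges are {\em thick}, of thickness $q^4$.
\end{itemize}

Take $q^3$ ladders of each type, and place all $tq^3$ of them side by side
around a vertical cylinder, which we regard as a part of the sphere. For
$1\le i\le t$, join the right end of row $5i-2$ of each ladder to the left end
of the same row of the next ladder by a thick edge, a {\em connector}. These
rows and connectors form a horizontal cycle $B_i$, the {\em $i$-th belt}. The
belts are disjoint, and all of their edges are thick. This completes the frame
$H$.

To each ladder, we add new vertices $y_0,\ldots,y_{5t}$ and three kinds of
wires. Let $k$ be the type of the ladder.
\begin{itemize}
\item For $0\le r\le 5t$, a {\em tie} joins $y_r$ to $x_r$. One more tie joins
$y_0$ to the left end of row $0$. Ties have weight $q^8$.
\item The path $y_0y_1\ldots y_{5t}$ is the {\em rail}. The edge $y_{r-1}y_r$
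has weight $q^4$ if row $r$ is medium, and weight $q^2$ if row $r$ is thick.
\item For $1\le i\le k$, the {\em $i$-th probe} joins $y_{5i-3}$ to the right
end $b_i$ of row $5i-1$. Probes have weight $1$.
\end{itemize}
See {\bf Fig.~\ref{figladder}}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=1cm,y=0.65cm]
\foreach \s in {0,5.3}{
\begin{scope}[shift={(\s,0)}]
\foreach \c in {0,1,2}{
  \draw[very thin] (\c,0)--(\c,-6);
  \draw[line width=2pt] (\c,-1)--(\c,-5);}
\foreach \r in {0,1,5,6}{\draw[line width=0.9pt] (0,-\r)--(2,-\r);}
\foreach \r in {2,4}{\draw[line width=2pt] (0,-\r)--(2,-\r);}
\draw[line width=2pt] (-1.2,-3)--(2.9,-3);
\fill (2,-4) circle (2.5pt);
\node at (2.35,-3.75) {$b_i$};
\node at (2.65,-2.55) {$B_i$};
\end{scope}}
\node[left] at (-0.1,-0.5) {\scriptsize band $5i-5$};
\node[left] at (-0.1,-2.4) {\scriptsize band $5i-3$};
\node[left] at (-0.1,-5.5) {\scriptsize band $5i$};
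\draw[blue] (1.35,0.3)--(1.35,-6.3);
\foreach \r in {0.5,1.5,2.5,3.5,4.5,5.5}{
  \draw[blue] (1,-\r)--(1.35,-\r); \fill[blue] (1.35,-\r) circle (1.5pt);}
\draw[red,dashed,thick] (1.35,-2.5)--(2,-4);
\begin{scope}[shift={(5.3,0)}]
\draw[blue] (0.65,0.3)--(0.65,-6.3);
\foreach \r in {0.5,1.5,2.5,3.5,4.5,5.5}{
  \draw[blue] (1,-\r)--(0.65,-\r); \fill[blue] (0.65,-\r) circle (1.5pt);}
\draw[red,dashed,thick,rounded corners=3pt]
 (0.65,-2.5)--(0.3,-2.4)--(0.3,-0.5)--(-0.7,-0.5)--(-0.7,-5.75)--(2.5,-5.75)
 --(2.5,-4.6)--(2,-4);
\draw[fill=white] (-0.7,-3) circle (5pt);
\end{scope}
\end{tikzpicture}
\caption{A part of a ladder, with the rail on the right and on the left of the
axis. The $i$-th probe is dashed. The circle is a handle or a crosscap.}
\label{figladder}
\end{center}
\end{figure}

Consider a drawing of $G(p)$ in which no two edges of the frame cross. The
{\em price of a wire} is its weight times the total thickness of the frame edges
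that it crosses, counted with multiplicity. The {\em price of a ladder} is the
sum of the prices of its wires, and the {\em price of the drawing} is the sum
over all ladders. So the total weight of the crossings is $\Lambda$ times the
price of the drawing, plus the weight of the crossings between wires.

For $0\le h\le t$ and $1\le k\le t$, let
$$f_{h,k}=\begin{cases}
5tq^6+kq^4 & \mbox{if } k\le h,\\
5tq^6+kq^4+p_kq^4 & \mbox{if } k>h,
\end{cases}
\qquad\mbox{and}\qquad F_h=q^3\sum_{k=1}^t f_{h,k}.$$
Then $f_{h,k}\le 6tq^6$, and
\begin{equation}\label{eqdiff}
F_{k-1}-F_k=p_kq^7.
\end{equation}
The next two lemmas show that the lowest price on $\Sigma_h$ is close to $F_h$.

\begin{lemma}\label{lemupper}
For $0\le h\le t$, there is a drawing $D_h$ of $G(p)$ on $\Sigma_h$, the same
for all $p\in Q$, in which the frame is embedded and the price is at most
$F_h+7t^3q^6$.
\end{lemma}

\noindent {\bf Proof of Lemma~\ref{lemupper}.}
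Draw the frame on the cylinder as above. For $1\le i\le h$, choose a connector
$e_i$ of $B_i$. In the orientable case, add a small handle with one foot just
above $e_i$ and one just below it. In the nonorientable case, put a small
crosscap on $e_i$ and let $e_i$ pass through it. In both cases we obtain
$\Sigma_h$, and any number of wires can get from one side of $e_i$ to the other
without crossing the frame. Crossings between wires do not affect the price, so
we can treat the ladders separately. Take one of type $k$.

\begin{itemize}
\item[\underline{1.}] $k>h$.
Put $y_0$ inside the left cell of band $0$, and for $r\ge 1$, put $y_r$ inside
the right cell of band $r$. The ties do not cross the frame. The edge
$y_{r-1}y_r$ crosses the right edge of row $r$, at price $q^6$. In addition,
$y_0y_1$ crosses the axis in band $0$, at price $p_kq^4$. The $i$-th probe
crosses only the right edge of row $5i-2$, at price $q^4$. The price of the
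ladder is exactly $f_{h,k}$.

\smallskip

\item[\underline{2.}] $k\le h$.
Put every $y_r$ inside the left cell of band $r$. The ties do not cross the
frame, and $y_{r-1}y_r$ crosses only the left edge of row $r$, at price $q^6$.

The $i$-th probe first goes up across rows $5i-3$ and $5i-4$, at price
$q^4+q^2$, and arrives in band $5i-5$, which is a neck. It runs around the
cylinder at this height, until it reaches the gap between ladders that contains
$e_i$. It descends in this gap to the height of band $5i$, the next neck. On the
way it passes $e_i$ for free, since $i\le k\le h$. Then it runs around the
cylinder to the gap on the right of its own ladder, and goes up to $b_i$.

The two horizontal parts cross only thin edges, at most $6tq^3$ in total. So the
price of the probe is at most $q^4+7tq^3$, and the price of the ladder is at
most $f_{h,k}+7t^2q^3$.
\end{itemize}

Summing over the $tq^3$ ladders, we get the bound. $\Box$

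\begin{lemma}\label{lemlower}
For $0\le h\le t$ and $p\in Q$, every drawing of $G(p)$ on $\Sigma_h$ in which
the frame is embedded has price at least $F_h-132t^3q^6$.
\end{lemma}

\noindent {\bf Proof of Lemma~\ref{lemlower}.}
Call a ladder {\em regular} if all of its $10t+2$ cells are sealed in the
embedding of $H$. First we show that almost all ladders are regular.

Fix a band and a side, say the left one, and take the corresponding cell in
every ladder. These cycles are disjoint and have no chords. No edge joins two of
them, since every connector has an endvertex in a right column. Delete their
vertices. The rest of each ladder is connected, through its right column. The
deleted cells meet at most one belt, and $t\ge 2$, so another belt still
connects the ladders. The right side is symmetric. Thus Lemma~\ref{lemsealed}
applies, and at most $2h\le 2t$ of these cells are not sealed. Consequently, the
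number of ladders that are not regular is at most $2t(10t+2)\le 22t^2$.

Since $f_{h,k}\le 6tq^6$, it remains to prove that {\em a regular ladder of type
$k$ has price at least $f_{h,k}$.} Fix such a ladder. The insides of its cells
are distinct faces of $H$, as they have distinct boundaries. In particular, if
two cells share an edge, then their insides lie on the two sides of this edge.

\smallskip

If a tie crosses the frame, then its price is at least $\delta q^8\ge 6tq^6$ and
we are done. So suppose that no tie does. The vertex $x_r$ has degree two in
$H$, and it lies on both cells of band $r$. Therefore, $y_r$ is inside one of
these two cells. Denote that cell by $K_r$. Because of the second tie at $y_0$,
the cell $K_0$ is a left cell.

Consider the rail edge $y_{r-1}y_r$. It crosses both $K_{r-1}$ and $K_r$.
If row $r$ is medium, then the rail edge has weight $q^4$. In this case, all
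edges of one of the two cells have thickness at least $q^2$, and all edges of
the other have thickness at least $p_k$.
If row $r$ is thick, then the rail edge has weight $q^2$. In this case, all
edges of one of the two cells have thickness $q^4$, and all edges of the other
have thickness at least $q^2$.
In both cases, the price of $y_{r-1}y_r$ is at least $q^6$. Moreover, if
$K_{r-1}$ and $K_r$ are on different sides of the axis, then they have no common
edge, and the price is at least $q^6+p_kq^4$.

Now consider the $i$-th probe. It starts inside $K_{5i-3}$. This cell consists
of thick edges and does not contain $b_i$. So the probe crosses it, and has
price at least $q^4$.

So far we have accounted for $5tq^6+kq^4$. This finishes the case $k\le h$. If
$k>h$ and some $K_r$ is a right cell, then the rail changes sides, and we also
have the missing $p_kq^4$.

\smallskip

Finally, suppose that $k>h$ and every $K_r$ is a left cell. Apply
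Observation~\ref{obstop} to the belts $B_1,\ldots,B_{h+1}$, and let $B_i$ be a
member of the subfamily that we get. Since $i\le h+1\le k$, our ladder has an
$i$-th probe. There is a curve from $y_{5i-3}$ to $b_i$ that crosses the axis
into the right cell of band $5i-3$, then crosses row $5i-2$ into the right cell
of band $5i-2$, and ends at $b_i$. It crosses $B_i$ once and meets no other
belt. Hence $y_{5i-3}$ and $b_i$ have different colors, and the probe has to
cross a belt.

Assume that the probe has only one crossing with thick edges. The crossed edge
then lies both on a belt and on $K_{5i-3}$, so it is the left edge of row $5i-2$
of our ladder. After this crossing, the probe is inside the left cell of band
$5i-2$. This cell also consists of thick edges and does not contain $b_i$, so
the probe cannot reach $b_i$, a contradiction.

Therefore, the price of this probe is at least $2q^4\ge q^4+p_kq^4$, and the
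price of the ladder is at least $f_{h,k}$. $\Box$

\medskip

Now we choose $\Lambda$. In each of the drawings $D_0,\ldots,D_t$, the total
weight of the crossings between wires depends neither on $p$ nor on $\Lambda$.
Let $\Lambda$ be an integer larger than these $t+1$ numbers, and larger than
$7t^2q^9/\delta^2$. Since $F_h\le 6t^2q^9$, Lemma~\ref{lemupper} gives
\begin{equation}\label{equpper}
\cro_h(G(p))\le \Lambda(F_h+8t^3q^6)\le 7t^2q^9\Lambda<\delta^2\Lambda^2
\end{equation}
for all $p\in Q$ and $0\le h\le t$. A crossing of two frame edges has weight at
least $\delta^2\Lambda^2$. So the frame is embedded in every optimal drawing,
and by Lemma~\ref{lemlower},
\begin{equation}\label{eqlower}
\cro_h(G(p))\ge \Lambda(F_h-132t^3q^6).
\end{equation}
For $1\le k\le t$, let
$$\varphi_k(p)=\frac{\cro_{k-1}(G(p))-\cro_k(G(p))}{\Lambda q^7}.$$
Combining (\ref{eqdiff}), (\ref{equpper}) and (\ref{eqlower}), we get
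\begin{equation}\label{eqclose}
|\varphi_k(p)-p_k|\le 140t^3/q<\delta .
\end{equation}

So the differences are approximately right. We make them exact by adjusting $p$.

\begin{lemma}\label{lemexact}
There is a rational vector $p\in Q$ such that $\varphi_k(p)=z_k$ for
$1\le k\le t$.
\end{lemma}

\noindent {\bf Proof of Lemma~\ref{lemexact}.}
Only the weights of frame edges depend on $p$. Hence, for a fixed drawing in
which the frame is embedded, the total weight of the crossings is an affine
function of $p$ with integer coefficients. Every crossing has weight at least
$1$, so by (\ref{equpper}), an optimal drawing has fewer than
$\delta^2\Lambda^2$ crossings. It follows that on $Q$, each $\cro_h(G(p))$ with
$h\le t$ is the minimum of finitely many such affine functions. In particular,
$\varphi=(\varphi_1,\ldots,\varphi_t)$ is continuous.

Let $z=(z_1,\ldots,z_t)$. By (\ref{eqclose}), the map $p\mapsto z+p-\varphi(p)$
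takes $Q$ into itself. By Brouwer's theorem it has a fixed point $p^*$, and then
$\varphi(p^*)=z$.

For each $h$, let $L_h$ be one of the affine functions that attain the minimum
at $p^*$. Consider the vectors $p\in Q$ at which every $L_h$ attains the
corresponding minimum, and $L_{k-1}(p)-L_k(p)=\Lambda q^7z_k$ for every $k$.
They form a polytope, defined by finitely many linear equations and inequalities
with rational coefficients. It contains $p^*$, so it contains a rational point.
$\Box$

\medskip

We can now complete the proof of Theorem~\ref{main}. Take $p$ from
Lemma~\ref{lemexact}, and let $m$ be a positive common multiple of $2d$ and of
the denominators of $p_1,\ldots,p_t$. Multiply all weights of $G(p)$ by $m$. The
weights become integers, and every crossing number is multiplied by $m^2$.
Lemma~\ref{lemweight} gives a simple graph $G$ such that, for $1\le k\le t$,
$$\cro_{k-1}(G)-\cro_k(G)=m^2\Lambda q^7z_k=\lambda\,(a_{k-1}-a_k),
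\qquad\mbox{where}\quad \lambda=\frac{m^2\Lambda q^7}{2d}.$$
Here $\lambda$ is a positive integer. With $\mu=\cro_0(G)-\lambda a_0$, we have
$\cro_i(G)=\lambda a_i+\mu$ for $0\le i\le t$. $\Box$

\section*{Notations}

For reference, these are the symbols of Section~\ref{secproof}.

\bigskip

$\Sigma_h$: the sphere with $h$ handles, or with $h$ crosscaps.

$d_k=a_{k-1}-a_k$: the prescribed differences; $d$ is the largest one.

$z_k=d_k/(2d)$: the normalized differences.

$Q$: the box with center $z$ and side length $2\delta$, where $\delta=1/(4d)$.

$q=600t^3d$: the scale of the construction. There are $q^3$ ladders of each
type.

$p_k$, $q^2$, $q^4$: the thickness of the thin, medium and thick edges in a
ladder of type $k$.

$\Lambda$: the ratio of the weight of a frame edge to its thickness.

$B_i$: the $i$-th belt, which contains row $5i-2$ of every ladder.

$x_r$, $y_r$: the middle vertex of the axis in band $r$, and the rail vertex
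tied to it.

$b_i$: the right end of row $5i-1$, where the $i$-th probe ends.

$f_{h,k}$: the lower bound on the price of a regular ladder of type $k$ on
$\Sigma_h$.

$F_h$: the sum of these bounds over all ladders.

$\varphi_k(p)$: the saving of the $k$-th handle or crosscap in $G(p)$, divided
by $\Lambda q^7$.

\end{document}
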